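\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Par}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Exp}{Exp}
\allowdisplaybreaks

\title{Theta Functions, Solid Partitions,\\
and a Conjecture of Ohkawa and Shiraishi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theta-function identity relating a sum over $n$-tuples of
$d$-dimensional partitions to a sum over $m$-tuples, for $d=1,2,4$, and show
that no other dimension admits an identity of the same kind. The case $d=1$ is
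the Kajihara--Noumi--Rosengren transformation. The case $d=2$ contains the
identity of Langer, Schlosser and Warnaar, which arises when $n=m$ and every
partition is a single row. From the case $d=4$ we deduce the equality,
conjectured by Ohkawa and Shiraishi, of the $\chi_y$-genera of an affine Laumon
space with equal framing ranks and of its dual, and we extend it to elliptic
genera. In the basic case we remove the balancing condition. The resulting Euler
transformation for solid partitions has the Magnificent Four formula as its case
$m=0$.
\end{abstract}

\noindent\emph{Key words:} theta functions; elliptic hypergeometric series;
solid partitions

\noindent\emph{Mathematics Subject Classification:} 33D67; 33E05; 05A17; 14N35

\section{Introduction}

Many transformations of multiple elliptic hypergeometric series are governed by
finite identities for the function
\[
\theta(z)=\prod_{j\geq0}(1-zp^j)(1-p^{j+1}/z),\qquad \abs p<1,
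\]
which satisfies $\theta(z)=-z\theta(1/z)=-z\theta(pz)$. Write
$[n]=\{1,\dots,n\}$, $(a)_r=\prod_{j=0}^{r-1}\theta(aq^j)$ and
$(a,b)_r=(a)_r(b)_r$, and put
\begin{multline}\label{H}
H(x_1,\dots,x_n)=\sum_{r=0}^n\frac{(v,w)_r}{(qv/t,qw/t)_r}
\sum_{\substack{I\subseteq[n]\\ \abs I=r}}
\prod_{i\in I}\frac{q\,\theta(x_i/q)\theta(q^rvx_i/t^2)}
{t\,\theta(x_i/t)\theta(q^rvx_i/qt)}\\
\times\prod_{j\notin I}\frac{\theta(vx_j/tw)\theta(q^rvx_j/q)}
{\theta(vx_j/qw)\theta(q^rvx_j/t)}
\prod_{\substack{i\in I\\ j\notin I}}K(x_j/x_i),
\qquad K(z)=\frac{\theta(qz)\theta(tz/q)}{\theta(z)\theta(tz)}.
\end{multline}
The main theorem of Langer, Schlosser and Warnaar \cite[Theorem~1.1]{LSW}, from
which they derived Kawanaka's conjecture, can be written as
\begin{equation}\label{LSW}
H(x_1,\dots,x_n)=H(qtw/vx_1,\dots,qtw/vx_n).
\end{equation}
It yields transformations between series of equal dimension. By contrast, the
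transformation of Kajihara and Noumi \cite{KN} and Rosengren \cite{Ros} relates
series of arbitrary dimensions $n$ and $m$ and has free numerator parameters,
but it has no second base $t$.

The identity \eqref{LSW} has since been developed in several directions.
Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR} derived the resulting
transformations from an identity of Ruijsenaars \cite{Rui}, and found versions
with two kinds of variables. Rains and Rosengren \cite{RR} proved an integral
analogue. Ohkawa and Shiraishi \cite{OS} interpreted the case $p=0$ as a
wall-crossing formula for handsaw quiver varieties (see also \cite{HYY}), and
conjectured an extension to affine Laumon spaces. For the quiver with one vertex
that extension was proved by Arbesfeld, Kool and Laarakker \cite{AKL}.

We shall show that the finite identities just mentioned belong to one much
larger family. Let $\N=\{0,1,\dots\}$. A \emph{$d$-dimensional partition} is a
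finite set $\pi\subset\N^d$ of \emph{boxes} such that $s\in\pi$ and
$0\le s'\le s$ imply $s'\in\pi$. Let $\Par_d$ be the set of these. For
$d=1,2,4$ they are nonnegative integers, Young diagrams and solid partitions,
respectively. Given bases $q_1,\dots,q_d$, set $q^s=\prod_lq_l^{s_l}$ and
$q_S=\prod_{l\in S}q_l$, and define $\omega=\omega_d$ by
\begin{gather*}
\omega_1(z)=\frac{\theta(z)^2}{\theta(q_1z)\theta(z/q_1)},\qquad
\omega_2(z)=\frac{\theta(z)^2\theta(q_1q_2z)\theta(z/q_1q_2)}
{\theta(q_1z)\theta(z/q_1)\theta(q_2z)\theta(z/q_2)},\\
\omega_4(z)=\prod_{S\subseteq[4]}\theta(q_Sz)^{(-1)^{\abs S}},
\qquad\text{where } q_1q_2q_3q_4=1.
\end{gather*}
In each case $\omega(z)=\omega(1/z)=\omega(pz)$. Further let
\begin{equation}\label{f}
f(z)=\frac{\prod_{j=1}^{n+m}\theta(a_j/z)}
{\prod_{i=1}^n\theta(x_i/z)\prod_{j=1}^m\theta(y_j/z)},\qquad
b=\frac{a_1\cdots a_{n+m}}{x_1\cdots x_ny_1\cdots y_m}.
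\end{equation}
We take the $q_l,x_i,y_j\in\C^*$ to be \emph{generic}. This means that the $q_l$
satisfy no multiplicative relation modulo $p$ beyond the one imposed for $d=4$,
and that the $x_i,y_j$ lie in distinct cosets of the group generated by $p$ and
the $q_l$. (If $p=0$, omit $p$ from these conditions.)

For $\pi=(\pi_1,\dots,\pi_n)\in\Par_d^n$ give the box $s\in\pi_i$ the
\emph{position} $x_iq^s$. List the positions as $z_1,\dots,z_k$, where
$k=\abs\pi$ is the number of boxes, so that $s'$ precedes $s$ whenever $s'<s$ in
the same $\pi_i$. Put
\begin{equation}\label{W}
W^+(\pi)=\sideset{}{'}\prod_{1\le\alpha\le k}f(z_\alpha)
\sideset{}{'}\prod_{1\le\alpha<\beta\le k}\omega(z_\alpha/z_\beta).
\end{equation}
The primes indicate that all factors $\theta(1)$ are omitted from $\omega$ and
from the denominator of $f$. For $\pi\in\Par_d^m$ define $W^-(\pi)$ in the same
way, giving $s\in\pi_j$ the position $y_jq^{-s}$. Our main result is as follows.

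\begin{thm}\label{main}
Let $d\in\{1,2,4\}$ and $k,n,m\in\N$. If $b=1$, then
\begin{equation}\label{maineq}
\sum_{\substack{\pi\in\Par_d^n\\ \abs\pi=k}}W^+(\pi)
=(-1)^k\sum_{\substack{\pi\in\Par_d^m\\ \abs\pi=k}}W^-(\pi).
\end{equation}
\end{thm}

For $k=1$ this says that the residues of an elliptic function sum to zero. For
$d=1$ it is the transformation of \cite{KN,Ros}. The identity \eqref{LSW} comes
from the case $d=2$, $n=m$, with the $a_j$ frozen at the values $q_2x_i$ and
$y_i/q_2$, which forces every partition to be a single row
(Section~\ref{secLSW}). Thus already for $d=2$ the theorem frees the numerator
parameters and allows the two sides to have different rank. The list $d=1,2,4$
is complete, in the sense of Proposition~\ref{sharp}.

A coloured form of the case $d=4$ gives the following, which is stated as an
explicit identity in Section~\ref{secOS}.

\begin{thm}\label{thmOS}
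The conjecture $Z_{\rm adj}=\check Z_{\rm adj}$ of Ohkawa and Shiraishi, for
affine Laumon spaces with equal framing ranks, is true. So is its elliptic
analogue.
\end{thm}

When $p=0$ the condition $b=1$ can be dropped. Let
$\Exp\phi(q,u)=\exp\sum_{j\ge1}\phi(q^j,u^j)/j$, where $q^j$ stands for
$(q_1^j,\dots,q_d^j)$, and put
\begin{gather*}
\gamma_1=\frac1{q_1-1},\quad
\gamma_2=\frac{1-q_1q_2}{(1-q_1)(1-q_2)},\quad
\gamma_4=\frac{(1-q_1q_2)(1-q_1q_3)(1-q_2q_3)}
{(1-q_1)(1-q_2)(1-q_3)(1-q_1q_2q_3)},\\
M_1(u)=\Exp(\gamma_1u),\qquad M_2(u)=\Exp(\gamma_2u),\qquad
M_4(u)=\Exp\Bigl(\frac{\gamma_4u}{1-u}\Bigr).
\end{gather*}

\begin{thm}\label{euler}
For $p=0$, $d\in\{1,2,4\}$ and arbitrary $b$, as formal power series in $u$,
\[
\sum_{\pi\in\Par_d^n}W^+(\pi)(\gamma_du)^{\abs\pi}
=\frac{M_d(u)}{M_d(bu)}\sum_{\pi\in\Par_d^m}W^-(\pi)(-\gamma_du)^{\abs\pi}.
\]
\end{thm}

For $d=1$ this is Kajihara's Euler transformation \cite{Kaj}. For $d=4$ and
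$m=0$ it is the Magnificent Four formula, conjectured by Nekrasov and
Piazzalunga \cite{Nek20,NP} and proved by Kool and Rennemo \cite{KR} by means of
sheaf counting on Calabi--Yau fourfolds. Like \cite{KR}, we use Okounkov's
theorem on plane partitions \cite{Ok} to identify $M_4$. All our other arguments
are elementary.

We close with some remarks on the origin of the ideas. The weights \eqref{W}
are the iterated residues of instanton counting, due to Nekrasov \cite{Nek03}
for $d=2$ and to \cite{Nek20,NP} for $d=4$. In that language \eqref{maineq} says
that an elliptic genus is unchanged when the stability condition is reversed.
Such invariance is predicted in physics \cite{BEHT}, and Liu \cite{Liu} has
proved theorems of this type for smooth moduli spaces and for Calabi--Yau
threefolds. We have not found \eqref{maineq} in the literature for $d=2$ or
$d=4$. The absence of poles in the $x_i$, and its use together with the limits
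$x_i\to0,\infty$, are familiar from geometry \cite{FMR,KR,Ok}. Our combinatorial
proof of it is modelled on the reversal of loops in the double-dimer model,
which is known to be related to rank two Donaldson--Thomas theory \cite{BY}.

\section{Proof of Theorem~\ref{main}}\label{secproof}

\subsection{Preliminary remarks}\label{secprelim}

Let $E=\C^*/p^\Z$, with $E=\C^*$ if $p=0$. In
Sections~\ref{secprelim}--\ref{secinv} we write $E$ additively, and identify a
neighbourhood of $0$ with a disc in $\C$ by the logarithm.

Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, and let
$e_S=\sum_{l\in S}e_l$, $\one=e_{[4]}$ and $\Lambda_4=\Z^4/\Z\one$. Let
$\Lambda\subseteq\Lambda_4$ be generated by $e_1,\dots,e_d$. By genericity,
$e_l\mapsto q_l$ identifies $\Lambda$ with a subgroup of $E$. All we use about
$\omega$ is that it is even, has no zeros or poles outside $\Lambda$, and has
order
\[
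o(v)=\sum_{S\subseteq[4]:\ e_S=v\text{ in }\Lambda_4}(-1)^{\abs S}
\]
at $v\in\Lambda$. Thus $o(0)=2$, $o(\pm e_l)=-1$, $o(e_l+e_{l'})=1$ for
$l\ne l'$, and $o$ vanishes elsewhere on $\Lambda_4$. Let $\omega^*(v)$ be the
leading Laurent coefficient of $\omega$ at $v\in E$.

If $s,s'\in\Z^4$ and $o(s-s')\neq0$, then $s$ and $s'$ are comparable. Hence
\eqref{W} does not depend on the listing of the boxes. The next lemma is the
known fact that each box is added at a simple pole.

\begin{lem}\label{simple}
If $\pi$ and $\pi\cup\{s\}$ are partitions and $s\notin\pi$, then
$\sum_{s'\in\pi}o(s-s')$ equals $0$ if $s\in\N\one$, and $-1$ otherwise.
\end{lem}

\begin{proof}
The sum equals $\sum_{0\le v\le s}o(v)-2$. Now divide the identity
$\sum_{v\in\N^4}o(v)y^v=1+\prod_l(1-y_l)/(1-y_1y_2y_3y_4)$ by
$\prod_l(1-y_l)$ and take the coefficient of $y^s$.
\end{proof}

A \emph{test function} $F$ of degree $k$ is a family of meromorphic germs, one
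at each point $c\in E^k$, that is invariant under the symmetric group. Germs on
different orbits need not be related, and we identify orbits with multisets.
Call $F$ \emph{admissible} for the \emph{roots} $x=(x_1,\dots,x_n)\in E^n$ if,
at each $c$ with all coordinates in $\bigcup_i(x_i+\Lambda)$,
\begin{equation}\label{adm}
F(z)=\Phi_c(z)\Big/\prod_{(\alpha,i):\,c_\alpha=x_i}(z_\alpha-x_i)
\qquad\text{with $\Phi_c$ holomorphic.}
\end{equation}
For generic $x$, that is, for roots that are distinct modulo $\Lambda$, define
\[
R^\pm_x[F]=\sum_{\pi\in\Par_d^n,\ \abs\pi=k}\Phi_z(z)
\prod_{\alpha<\beta}\omega^*(z_\beta-z_\alpha),
\]
where $z=z(\pi)$ lists the positions $x_i\pm s$, $s\in\pi_i$.

A factor $\theta(w/z)$ has leading coefficient $\prod_{j\ge1}(1-p^j)^2$ at
$z=w$. By Lemma~\ref{simple}, the factors omitted from the denominator of
\eqref{W} outnumber those omitted from the numerator by $k$. So \eqref{maineq}
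is equivalent to
\begin{equation}\label{goal}
R^+_x[F]=(-1)^kR^-_y[F]\qquad\text{for } F=f(z_1)\cdots f(z_k).
\end{equation}

\subsection{Cancellation of poles}\label{secpoles}

The terms of $R^\pm_x$ have poles, possibly of high order, where two roots
become congruent modulo $\Lambda$. We show that these cancel.

\begin{prop}\label{key}
Fix $x^0\in E^n$ and $c\in E^k$. Let $\Phi(z,x)$ be holomorphic near $(c,x^0)$
and invariant under the stabiliser of $c$. Let $F_x$ equal
$\Phi/\prod_{c_\alpha=x^0_i}(z_\alpha-x_i)$ near $c$, and vanish away from the
orbit of $c$. Then $R_x^\pm[F_x]$ extends holomorphically to a neighbourhood of
$x^0$. It is also holomorphic in any further parameters on which $\Phi$ depends
holomorphically.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $R^+$. Near $x^0$ each term is meromorphic,
with poles only on the hyperplanes $x_i-x_j=x_i^0-x_j^0$. Singularities in
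codimension two are removable, so we may work at a point lying on just one of
these. Fix all partitions other than $\pi_i$ and $\pi_j$, and absorb the factors
involving them or their roots into $\Phi$. After a translation this reduces us
to
\[
n=2,\qquad x_1=r_1,\quad x_2=r_2+\xi,\qquad r_1,r_2\in\Lambda,
\]
and we must show that there is no pole at $\xi=0$.

Let $\rho_i(v)$ be the number of $s\in\pi_i$ with $r_i+s=v$ in $\Lambda_4$. The
sum runs over all pairs $(\pi_1,\pi_2)$ for which $\rho=\rho_1+\rho_2$ is the
multiplicity function of $c$. If $d\le2$, then every pair of solid partitions
with this $\rho$ is in fact $d$-dimensional. We may therefore work with solid
partitions in all cases.

Fix a translation-invariant total order $\prec$ on $\Lambda_4\cong\Z^3$. Write
$z_\alpha=c_\alpha+\tau_\alpha$ and
\[
\Psi(\tau,\xi)=\Phi\prod_{\{\alpha,\beta\}}
\frac{\omega(z_\beta-z_\alpha)}{(\tau_\beta-\tau_\alpha)^{o(c_\beta-c_\alpha)}},
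\]
each pair being labelled so that $c_\alpha\preceq c_\beta$. This function is
holomorphic and invariant under the stabiliser of $c$. List the boxes of
$\pi_1$ before those of $\pi_2$. The term indexed by $(\pi_1,\pi_2)$ is then
\begin{equation}\label{term}
(-1)^\kappa\,\xi^{-\nu}\,\Psi(\tau,\xi),
\end{equation}
where $\tau_\alpha=0$ on $\pi_1$ and $\tau_\alpha=\xi$ on $\pi_2$. With
$\langle A,B\rangle=\sum_{v,v'}o(v'-v)A(v)B(v')$ we have
\[
\nu=\rho_2(r_1)+\rho_1(r_2)-\langle\rho_1,\rho_2\rangle.
\]
The exponent $\kappa$ is $\rho_1(r_2)$ plus the number of pairs consisting of a
box at some $v'$ and a later box at some $v\prec v'$ with $o(v'-v)\ne0$. Note
also that, by Lemma~\ref{simple},
\begin{equation}\label{self}
\langle\rho_i,\rho_i\rangle=2\rho_i(r_i).
\end{equation}

\smallskip\noindent\emph{Step 1: height functions.}
The planes $v_l-v_{l'}\in\Z$ cut $\R^4/\R\one\cong\R^3$ into tetrahedra with
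vertices $v$, $v+e_l$, $v+e_l+e_{l'}$, $v+e_l+e_{l'}+e_{l''}$, where
$v\in\Lambda_4$ and $l,l',l''$ are distinct. Distinct $v,v'$ span an edge
exactly when $o(v'-v)\ne0$, so each vertex has $14$ neighbours. A \emph{short}
edge has $o=-1$ and lies in six tetrahedra. A \emph{long} edge has $o=1$ and
lies in four. We write $\nabla$ for the increment of a function along an edge.

Let $\abs v=v_1+\dots+v_4$. A \emph{height function} is a map
$h\colon\Lambda_4\to\Z$ with $h(v)\equiv\abs v\pmod 4$ and
$h(v+e_l)\le h(v)+1$. For such a function
$h(v+e_S)-h(v)\in\{\abs S,\abs S-4\}$, and the set
$U_h=\{v\in\Z^4:\abs v\ge h(v)\}$ is stable under adding $e_l$. Lift $r_i$ to
$\Z^4$ and put
\[
h_i^0(v)=\abs v-4\min_l\,(v-r_i)_l,\qquad h_i=h_i^0+4\rho_i.
\]
Then $h_i$ is the height function with $U_{h_i}=r_i+(\N^4\setminus\pi_i)$.
Conversely, every height function $h$ that agrees with $h_i^0$ off a finite set
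comes from a unique solid partition. Indeed, if $U_h$ contained one point
outside $r_i+\N^4$, it would contain infinitely many.

Let $Z$ be the set of $l$ at which $(v-r_i)_l$ is minimal. Adding $e_S$ to $v$
raises the minimum by one if $S\supseteq Z$, and leaves it unchanged otherwise.
Hence
\begin{equation}\label{vac}
\sum_{v'}o(v'-v)h_i^0(v')=-4\sum_{S\supseteq Z}(-1)^{\abs S}=-4\delta_{v,r_i}.
\end{equation}

Put $g=(h_1-h_2)/4$ and $g^0=(h_1^0-h_2^0)/4$. These functions are
integer-valued, with increments in $\{0,\pm1\}$. Call an edge \emph{cut} if
$\nabla g\ne0$. The four short edges of a tetrahedron form a cycle along which
each $h_i$ has increments $1,1,1,-3$ in some order. So on each tetrahedron
either $g$ is constant, or it takes two consecutive values and exactly two
short edges are cut.

Extend $g$ affinely over each tetrahedron, and let
$\Sigma=g^{-1}(\Z+\frac12)$. This is a polyhedral surface without boundary,
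whose vertices are the midpoints of the cut edges. Define $\Sigma^0$ from $g^0$
in the same way. The two surfaces agree outside a compact set. Let $\ell$ be the
number of components of $\Sigma$ that are spheres.

\smallskip\noindent\emph{Step 2: $\nu\le\ell$.}
Let $A=\rho_1-\rho_2=g-g^0$. From \eqref{self}, \eqref{vac} and $\sum_vo(v)=0$
we get
\begin{equation}\label{nu}
2\nu=\langle A,A\rangle+2\langle A,g^0\rangle
=\sum_{\text{edges}}(-o)\bigl((\nabla g)^2-(\nabla g^0)^2\bigr).
\end{equation}
To compute Euler characteristics, share each edge of $\Sigma$ equally between
its ends, and each face equally between its two vertices on short edges. A
vertex on a short edge then contributes $1-3+3=1$, and a vertex on a long edge
contributes $1-2=-1$. In both cases the contribution is $-o$.

Each nonempty level set $\{g^0=\lambda\}$ with $\lambda\in\Z+\frac12$ is a
topological plane. To see this take $r_1=0$ and put $r=r_2+\lambda\one$ and
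$I=\{l:r_l>0\}$. The formula $g^0(v)=\min_l(v-r_2)_l-\min_lv_l$ holds for real
$v$, since its right side is affine on each tetrahedron. No coordinate of $r$ is
zero. So the level set is empty if $I$ is $\emptyset$ or $[4]$, and otherwise it
is given by $\min_{l\in I}(v-r)_l=\min_{l\notin I}v_l$. The latter is the graph
of a continuous function in the direction $e_I$.

Consequently the unbounded components $C$ of $\Sigma$ correspond bijectively to
the planes of $\Sigma^0$, and the one-point compactification $\hat C$ of each is
a closed connected surface. Now \eqref{nu} reads
\[
2\nu=\sum_{C\text{ bounded}}\chi(C)
+\sum_{C\text{ unbounded}}\bigl(\chi(\hat C)-2\bigr).
\]
A bounded component is a closed surface in $\R^3$, so it is orientable, and
$\chi(C)\le0$ unless it is a sphere. Since $\chi(\hat C)\le2$, we obtain
$\nu\le\ell$.

\smallskip\noindent\emph{Step 3: reversing a sphere.}
Let $C$ be one of the spheres and $B$ the set of lattice points inside it. The
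edges with exactly one end in $B$ are those that cross $C$. Along each of them,
directed inwards, $\nabla g$ has the same value $\sigma=\pm1$. Replace
\[
(\rho_1,\rho_2)\quad\text{by}\quad(\rho_1-\sigma1_B,\ \rho_2+\sigma1_B).
\]
This interchanges $\nabla h_1$ and $\nabla h_2$ on the edges crossing $C$, and
changes no other increment. It therefore produces two height functions, and so,
by Step~1, another pair of solid partitions. It preserves $\rho$ and $\Sigma$,
and hence $\nu$. It changes the sign of $\sigma$ for $C$ and for no other
component. Thus the terms of our sum fall into classes of size $2^\ell$, indexed
by $\eta\in\{0,1\}^\ell$, and on each class $\rho_2$ is an affine function of
$\eta$.

\smallskip\noindent\emph{Step 4: each reversal changes the parity of $\kappa$.}
For an edge $v\prec v'$ let $\mu_i=1$ if $h_i^0(v')<h_i^0(v)$, and $\mu_i=0$
otherwise. Then $\nabla g^0=\mu_2-\mu_1$. The points of $r_i+\N^4$ over $v$ and
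$v'$ form a chain in which they alternate. So the $j$th box of $\pi_i$ over $v$,
counted from $j=0$, is preceded by $j+\mu_i$ boxes of $\pi_i$ over $v'$. Summing
over edges,
\[
\kappa=\rho_1(r_2)+\sum_{v\prec v'}\Biggl(\rho_1(v')\rho_2(v)
+\sum_{i=1}^2\biggl(\binom{\rho_i(v)}2+\mu_i\rho_i(v)\biggr)\Biggr).
\]
We compute modulo $2$ and discard terms that depend only on $\rho$. Then
$\binom{\rho_1}2+\binom{\rho_2}2$ becomes $\rho_1\rho_2$, the term
$\mu_1\rho_1$ becomes $\mu_1\rho_2$, and $\rho_1(r_2)$ becomes $\rho_2(r_2)$.
Each $v$ has seven neighbours $v'\succ v$, so \eqref{self} gives
$\rho_2(r_2)\equiv\sum_{v\prec v'}\rho_2(v)\nabla\rho_2$. Altogether
\[
\kappa\equiv\text{const}
+\sum_{v\prec v'}\rho_2(v)\,(\mu_1+\mu_2+\nabla\rho_1+\nabla\rho_2)
\equiv\text{const}+\sum_{v\prec v'\text{ cut}}\rho_2(v).
\]
Hence reversing $C$ changes $\kappa$, modulo $2$, by the number of cut edges
whose smaller end lies in $B$.

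A lattice line leaves a finite set as often as it enters it. So every bounded
component of $\Sigma$ crosses an even number of edges in each direction, and
exactly half of these have their smaller end inside it. The cut edges with both
ends in $B$ are those crossing the components enclosed by $C$, so their number
is even. If $C$ itself crosses $L$ long edges, then it crosses $L+2$ short ones,
because $\chi(C)=2$. These edges contribute $L+1$, which is odd.

\smallskip\noindent\emph{Step 5: conclusion.}
By symmetry, each homogeneous part of $\Psi$ is a polynomial in $\xi$ and the
power sums $\sum_{c_\alpha=v}\tau_\alpha^j$, $j\ge1$. In \eqref{term} these
equal $\rho_2(v)\xi^j$. So on a class from Step~3 the coefficient of $\xi^j$ in
$\Psi$ is a polynomial in $\eta$ of degree at most $j$. By Step~4 the class
contributes $\pm\xi^{-\nu}\sum_\eta(-1)^{\eta_1+\dots+\eta_\ell}\Psi$. The
alternating sum annihilates polynomials of degree less than $\ell$, so the
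contribution is $O(\xi^{\ell-\nu})$. By Step~2 it has no pole.
\end{proof}

We can now define $R_x^\pm[F]$ for \emph{every} $x\in E^n$ and admissible $F$:
move the roots in \eqref{adm} to generic positions, keep the $\Phi_c$ fixed, and
take the limit. This has the following properties.
\begin{itemize}
\item[(R1)] $R^\pm_x[F]$ is symmetric in the roots. It is holomorphic when the
roots and numerators vary holomorphically, even if roots collide.
\item[(R2)] $R^\pm_x[F]$ is a finite linear combination of derivatives of the
$\Phi_c$ at the points $c=z(\pi)$.
\item[(R3)] If no root in $x$ is congruent modulo $\Lambda$ to a root in $x'$,
then $R^\pm_{x,x'}=R^\pm_x\star R^\pm_{x'}$, where
\[
(A\star A')[F]=\sum_{j=0}^k(A\otimes A')\Bigl[F(z_1,\dots,z_j,
z'_1,\dots,z'_{k-j})\prod_{\alpha,\beta}\omega(z'_\beta-z_\alpha)\Bigr].
\]
\end{itemize}
Here (R1) is Proposition~\ref{key}. For (R2), take the limit along a line; it
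involves only finitely many Taylor coefficients. Property (R3) holds for generic
roots by definition, and in general by (R1).

\subsection{An inversion formula}\label{secinv}

Let $x\in E^n$ and $y\in E^m$, with no $x_i$ congruent to any $y_j$ modulo
$\Lambda$. For $F$ of degree $k$, admissible for $(x,y)$, define
\begin{equation}\label{D}
D_{x;y}[F]=\sum_{j=0}^k(-1)^jR^-_y\Bigl[R^+_{x,y,u\pm e}
\Bigl[F(u,z)\prod_{\alpha,\beta}\omega(z_\beta-u_\alpha)\Bigr]\Bigr].
\end{equation}
The inner operation acts on $z=(z_1,\dots,z_{k-j})$, and $u\pm e$ stands for the
$2dj$ roots $u_\alpha\pm e_l$. By (R1) the result is symmetric in
$u=(u_1,\dots,u_j)$. Its only singularities come from the denominators
$u_\alpha-x_i$ and $u_\alpha-y_i$ of $F$. So the outer operation, which acts on
$u$, is defined. We write $D_y$ when $n=0$.

\begin{prop}\label{inv}
If $(x,y)$ is generic, then $D_{x;y}=R^+_x$.
\end{prop}

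\begin{proof}
Applying (R3) to both operations in \eqref{D} gives
$D_{x;y}=R_x^+\star D_{y_1}\star\dots\star D_{y_m}$. It therefore suffices to
show that, for a single root $y$, the functional $D_y$ vanishes in each degree
$k\ge1$. This is clear for $k=1$. Let $k\ge2$ and assume it in lower positive
degrees. Then in degree $k$, for generic roots,
\begin{equation}\label{prim}
D_{x;y}=R_x^++D_{y_1}+\dots+D_{y_m}.
\end{equation}

From now on $x$ and $y$ are single points. Let $\mathcal S_y$ be the set of
$k$-element multisets $c$ such that $D_y[F]\ne0$ for some $F$ supported at $c$.
Suppose that $c\in\mathcal S_y$. By (R2), $c$ lies in $y+\Lambda$ and contains
$y$. It also contains two points that differ by some $e_l$. Indeed, every
multiset met in \eqref{D} does so, except $c=\{y,y\}$ in the term $k=2$, $j=1$,
and that one carries the factor $\omega(0)=0$.

Let $w\in c$ with $w\ne y$. Choose a numerator $\Phi$ at $c$ on which $D_y$ does
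not vanish. For $x$ near $w$ consider the test function, supported near $c$,
\[
F_x=\Phi\Big/\Bigl(\prod_{c_\alpha=y}(z_\alpha-y)
\prod_{c_\alpha=w}(z_\alpha-x)\Bigr).
\]
By (R2), $D_y[F_x]$ is a polynomial in $1/(w-x)$ without constant term. Its term
of lowest degree arises when all derivatives fall on $\Phi$, and is nonzero.
Thus \emph{$D_y[F_x]$ has a pole at $x=w$}. We use this twice.

First treat $x$ as a second root of the type $y$. By \eqref{prim},
\[
D_{\emptyset;(y,x)}[F_x]=D_y[F_x]+D_x[F_x].
\]
The left side is holomorphic at $x=w$, by (R1) applied to both operations in
\eqref{D}. So $D_x[F_x]$ is not identically zero, and translation invariance
gives $c\in\mathcal S_w$. Hence $c\in\mathcal S_w$ for every $w\in c$.

Next let $y$ and $w=y+e_l$ be \emph{any} two points of $c$ that differ by $e_l$.
We have just seen that $c\in\mathcal S_y$, so we may form $F_x$ as above. By
\eqref{prim},
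\[
D_y[F_x]=D_{x;y}[F_x]-R^+_x[F_x],
\]
so one of the two terms on the right has a pole at $x=w$. If it is the first,
then some partition $\pi$ in the outer sum has all its positions $y-s$ in $c$,
and one of them equals $w$. If it is the second, then some partition $\pi$ has
all its positions $w+s$ in $c$, and one of them equals $y$. In either case $\pi$
has a box $s$ with $s=-e_l$ in $\Lambda$.

For $d\le2$ this is impossible. For $d=4$ it forces $s\ge\one-e_l$. Then for
each $l'\ne l$ the partition $\pi$ contains both $\one-e_l-e_{l'}$ and $e_{l'}$,
and in either case $w+e_{l'}\in c$. We have shown that $y,y+e_l\in c$ implies
$y+e_l+e_{l'}\in c$. Repeating this with $l$ and $l'$ alternating gives
infinitely many points of $c$, a contradiction. So $\mathcal S_y$ is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secend}

We return to multiplicative notation. Suppose that
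\begin{equation}\label{phi}
\varphi(z)=\prod_{i=1}^{n}\frac{\theta(b_ix_i/z)}{\theta(x_i/z)}
\end{equation}
is a function on $E$, so that either $p=0$ or $b_1\cdots b_n=1$. The $x_i$ need
not be generic. Put $T_k(\varphi)=R^+_x[\varphi(z_1)\cdots\varphi(z_k)]$.

\begin{lem}\label{total}
If $p\ne0$ and $k\ge1$, then $T_k(\varphi)=0$.
\end{lem}

\begin{proof}
Inserting factors with $b_i=1$ does not change $T_k$, so assume $n\ge2$. Fix the
$b_i$. By (R1), $T_k$ is holomorphic in $x_1\in\C^*$. Replacing $x_1$ by $px_1$
leaves the roots in $E$ unchanged and multiplies $\varphi$ by $1/b_1$. So it
multiplies $T_k$ by $b_1^{-k}$. The Laurent expansion in $x_1$ shows that
$T_k=0$ unless $b_1^k\in p^\Z$, and continuity in the $b_i$ removes this
exception.
\end{proof}

Now apply Proposition~\ref{inv} to $F=f(z_1)\cdots f(z_k)$. The function
$f_u(z)=f(z)\prod_\alpha\omega(u_\alpha/z)$ has the form \eqref{phi}, with
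$\prod b_i=b$ and with exactly the roots of the inner operation in \eqref{D}.
Hence, if $p=0$ or $b=1$,
\begin{equation}\label{master}
R_x^+[F]=\sum_{j=0}^k(-1)^jR_y^-\bigl[f(u_1)\cdots f(u_j)\,T_{k-j}(f_u)\bigr].
\end{equation}
For $p\ne0$, Lemma~\ref{total} leaves only the term $j=k$, and we obtain
\eqref{goal}. The case $p=0$ follows by continuity.\qed

\section{Proof of the Ohkawa--Shiraishi conjecture for equal ranks}\label{secOS}

\subsection{Preliminary remarks}

Fix $N\ge1$ and replace $\C^*$ by the group $G=\C^*\times\Z/N\Z$. The second
component of an element is its \emph{colour}. Put $\theta(z)=1$ if $z$ has
nonzero colour. Let $d=4$, and give $q_1,q_2,q_3,q_4$ the colours $0,1,-1,0$.
For a finite integer combination $C=\sum n_cc$ of elements of $G$, write
\[
\bar C=\sum n_cc^{-1},\qquad\Theta[C]=\prod_{c\ne1}\theta(c)^{n_c}.
\]

Let $x_1,\dots,x_n\in G$ be generic, with exactly $r$ of each colour, and let
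$X=\sum x_i$. For a tuple of Young diagrams $\lambda\in\Par_2^n$ put
\begin{gather*}
V^+=\sum_i\sum_{s\in\lambda_i}x_iq^s,\qquad
V^-=\sum_i\sum_{s\in\lambda_i}\frac{x_iq^{-s}}{q_1q_2},\\
T^\pm_\lambda=X\bar V^\pm+q_1q_2V^\pm\bar X-(1-q_1)(1-q_2)V^\pm\bar V^\pm.
\end{gather*}
Given $\mathbf k=(k_c)_{c\in\Z/N\Z}$, let $\mathcal F^\pm$ be the set of
$\lambda$ for which $V^\pm$ has $k_c$ terms of colour $c$ for each $c$.

The sets $\mathcal F^+$ and $\mathcal F^-$ index the torus-fixed points of the
affine Laumon space and of its dual. These are the stable and co-stable chainsaw
quiver varieties with dimension vector $\mathbf k$ and framing $(r,\dots,r)$.
The part of $T^\pm_\lambda$ of colour $0$ is the character of the cotangent
space at $\lambda$; see \cite[Section~4]{OS}. Theorem~\ref{thmOS} is the
identity
\begin{equation}\label{OS}
\sum_{\lambda\in\mathcal F^+}\Theta\bigl[(q_4-1)T^+_\lambda\bigr]
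=\sum_{\lambda\in\mathcal F^-}\Theta\bigl[(q_4-1)T^-_\lambda\bigr].
\end{equation}
For $p=0$ and $q_4=t$, its two sides are the localisation formulas for the
equivariant $\chi_{-t}$-genera, that is, for the coefficients of $Z_{\rm adj}$
and $\check Z_{\rm adj}$. Their equality is part~(2) of the conjecture on
adjoint matter in \cite[Section~1.2]{OS}. We do not consider part~(1), a product
formula in rank one, or the conjecture on fundamental matter.

\subsection{Proof of Theorem~\ref{thmOS}}

\begin{prop}\label{colour}
Let $a_j,x_i,y_j\in G$, with the $x_i,y_j$ generic. Suppose that, for each
colour, the $a_j$ of that colour agree in number and in product with the
$x_i,y_j$ of that colour. Then \eqref{maineq} holds with both sums restricted to
tuples having $k_c$ positions of colour $c$ for each $c$.
\end{prop}

\begin{proof}
The function $J(z)=\theta(z)\theta(q_1q_4z)/\theta(q_1z)\theta(q_4z)$ on $G$
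satisfies $J(pz)=J(z)$ and $J(1/z)=J(q_2q_3z)$. Hence
$\omega(z)=J(z)J(q_2q_3z)/J(q_2z)J(q_3z)$ is an even function on $E=G/p^\Z$ with
the orders $o(v)$. Sections~\ref{secprelim}--\ref{secinv} use nothing else, so
they apply to this $E$. In Section~\ref{secend}, multiply $F$ by the indicator
function of the prescribed colours, which is symmetric and locally constant. In
the proof of Lemma~\ref{total}, choose a colour $c$ carried by $k'\ge1$ of the
variables, insert two roots of colour $c$, and call one of them $x_1$. The
multiplier is then $b_1^{-k'}$, and the rest is unchanged.
\end{proof}

Take $m=n$, give $y_i$ the colour of $q_3x_i$, and let the $a_j$ be $q_4x_i$ and
$y_i/q_4$. The hypothesis of Proposition~\ref{colour} holds because every colour
occurs $r$ times among the $x_i$. On both sides the box $e_4$ sits at a zero of
$f$, so only partitions with $s_4=0$ throughout contribute. None of their boxes
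is congruent to $e_3+e_4$, so we may let $y_i\to q_3q_4x_i=x_i/q_1q_2$ term by
term. The box $e_3$ then also sits at a zero of $f$, and the two sums run over
$\mathcal F^+$ and $\mathcal F^-$.

Write $V^\pm=\sum_\alpha z_\alpha$ and $P=(1-q_1)(1-q_2)(1-q_4)$, so that
$\bar P=-q_3P$. Put
\[
C_1=(q_4-1)X\bar V^\pm+P\sum_{\alpha<\beta}z_\alpha/z_\beta,\qquad
C_2=(q_4-1)q_1q_2V^\pm\bar X+P\sum_{\alpha<\beta}z_\beta/z_\alpha.
\]
Then $W^\pm(\lambda)=\Theta[C_1+\bar C_2]$, whereas
$(q_4-1)T_\lambda^\pm=C_1+C_2+kP$. In the part of $C_2$ of colour $0$ the
coefficients sum to zero, and the product of the terms, taken with
multiplicities, is $q_4^{rk}$. The constant term of $C_2$ is $0$ for the upper
sign. For the lower sign it is $-k$, since each box $\beta$ contributes $-1$.
From $\theta(c)=-c\,\theta(1/c)$ we get
$\Theta[C_2]=(\pm q_4^r)^k\Theta[\bar C_2]$, and so
\[
\Theta\bigl[(q_4-1)T^\pm_\lambda\bigr]
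=\bigl(\pm q_4^r\,\Theta[P]\bigr)^kW^\pm(\lambda).
\]
Thus \eqref{OS} follows from Proposition~\ref{colour}.\qed

\section{Elliptic and basic hypergeometric series}

\subsection{The identity of Langer, Schlosser and Warnaar}\label{secLSW}

We derive \eqref{LSW} from Theorem~\ref{main}. Let $d=2$, $q_1=q$ and
$q_2=t/q$. Then $\omega(z)=1/K(z)K(1/z)$ and $K(1/z)=K(z/t)$. Take
\[
f(z)=\prod_{i=0}^n\frac{\theta(q_2x_i/z)\theta(y_i/q_2z)}
{\theta(x_i/z)\theta(y_i/z)}.
\]
On both sides the box $e_2$ sits at a zero of $f$, so only single rows
contribute. Put $\gamma=\theta(t)/\theta(q)\theta(t/q)$. By telescoping,
\begin{equation}\label{row}
\text{a row of length $j$ has weight }\gamma^{-j}\frac{(t)_j}{(q)_j}
\text{ for the function }\frac{\theta(q_2x/z)}{\theta(x/z)}.
\end{equation}

Now let $y_i\to tx_i$ for $i\ge1$. The $i$th factor of $f$ becomes $K(x_i/z)$,
and the $i$th row has at most one box. A term on the left of \eqref{maineq} is
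thus given by a set $I\subseteq[n]$ of size $r$ and a row of length $j=k-r$ at
$x_0$. Put $w=q^{-k}$, $x_0=qtw/v$ and $y_0=t$. Using \eqref{row} and
\[
\prod_{i=0}^{j-1}K(zq^{-i})
=\frac{\theta(qz)\theta(tq^{-j}z)}{\theta(tz)\theta(q^{1-j}z)},
\]
we find
\[
\gamma^kW^+=A_j\prod_{i\in I}
\frac{\theta(x_i/q)\theta(q^{1-j}x_i/tx_0)}{\theta(x_i/t)\theta(q^{-j}x_i/x_0)}
\prod_{i\notin I}
\frac{\theta(qx_i/x_0)\theta(tq^{-j}x_i/x_0)}
{\theta(tx_i/x_0)\theta(q^{1-j}x_i/x_0)}
\prod_{\substack{i\in I\\ i'\notin I}}K(x_{i'}/x_i),
\]
where
\[
A_j=\frac{(t,tw/v)_j}{(q,qw/v)_j}\Bigl(\frac qt\Bigr)^j,\qquad
\frac{A_{k-r}}{A_k}=\frac{(v,w)_r}{(qv/t,qw/t)_r}\Bigl(\frac qt\Bigr)^r.
\]
So the left side of \eqref{maineq} is $\gamma^{-k}A_kH(x_1,\dots,x_n)$.

By Lemma~\ref{simple}, the substitution $z\mapsto x_0y_0/z$ turns $(-1)^kR^-$
into $R^+$. Its effect on $f$ is to replace $x_i$ by $qtw/vx_i$ for $i\ge1$.
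This proves \eqref{LSW} for $w=q^{-k}$, $k\in\N$. Both sides of \eqref{LSW} are
meromorphic in $w$, and are multiplied by $(q/t)^n$ under $w\mapsto pw$. They
agree at infinitely many points modulo $p$, so they agree identically.

\subsection{Proof of Theorem~\ref{euler}}

Let $p=0$. For $\varphi$ as in \eqref{phi}, $T_k(\varphi)$ is holomorphic in
each $x_i\in\C^*$ by (R1). Each of its terms is bounded as $x_i\to0$ or
$\infty$. So it is independent of $x$, and we may write
\[
Z(b_1,\dots,b_n;u)=\sum_{k\ge0}T_k(\varphi)(\gamma_du)^k.
\]
The coefficients are polynomials in the $b_i$. Since
$\omega(0)=\omega(\infty)=1$, the limit $x_1\to0$ gives
\[
Z(b_1,\dots,b_n;u)=Z(b_1;b_2\cdots b_nu)\,Z(b_2,\dots,b_n;u).
\]
On the other hand, the choice $x_2=b_1x_1$ gives $Z(b_1,b_2;u)=Z(b_1b_2;u)$.
Setting $b_1=0$ and $M(u)=Z(0;u)$, we get $Z(b_2;u)=M(u)/M(b_2u)$. Hence
\[
Z(b_1,\dots,b_n;u)=M(u)/M(b_1\cdots b_nu).
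\]
Inserting this into \eqref{master} proves the theorem with $M$ in place of
$M_d$. It remains to check that $Z(q_d;u)=M_d(u)/M_d(q_du)$, since this quotient
determines $M$.

For $d=1$ we have $Z(q_1;u)=1-u$. For $d=2$, \eqref{row} and the $q$-binomial
theorem give $Z(q_2;u)=\Exp\bigl((1-q_1q_2)u/(1-q_1)\bigr)$. Both are as
required.

For $d=4$, take $x_1=1$. The series $Z(q_4;u)$ is a sum over plane partitions
$\pi\subset\N^3$. Put $Q=\sum_{s\in\pi}q^s$, $P=(1-q_1)(1-q_2)(1-q_3)$ and
\[
V_\pi=Q-q_4\bar Q+q_4PQ\bar Q,\qquad
\Bigl\{\sum n_cc\Bigr\}=\prod\bigl(c^{1/2}-c^{-1/2}\bigr)^{n_c}.
\]
Okounkov's theorem \cite[Section~3.3]{Ok}, written as a sum over fixed points
(see also \cite{FMR}), states that
\begin{equation}\label{Ok}
\sum_{\pi\in\Par_3}\{-V_\pi\}\bigl(-q_4^{1/2}u\bigr)^{\abs\pi}
=\Exp\Bigl(\frac{\gamma_4(1-q_4)u}{(1-u)(1-q_4u)}\Bigr)
=\frac{M_4(u)}{M_4(q_4u)}.
\end{equation}
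Add a box $s$ to $\pi$ and put $B=q^{-s}(PQ-1)+1$. The coefficients of $B$ sum
to zero, and neither $1$ nor $1/q_4$ occurs in it. Adding the box multiplies
$W^+$ by
\[
(1-q_4)\,\Theta[(1-q_4)B]=(1-q_4)\{(1-q_4)B\}.
\]
It increases $V_\pi$ by $q_4B-\bar B+V_{\{0\}}$. Here $\{\bar B\}=\{B\}$ and
$-q_4^{1/2}\{-V_{\{0\}}\}=(1-q_4)\gamma_4$. By induction,
$\gamma_4^{\abs\pi}W^+(\pi)=(-q_4^{1/2})^{\abs\pi}\{-V_\pi\}$. So $Z(q_4;u)$ is
the series \eqref{Ok}.\qed

\medskip
The weights in \cite{KR,NP} are written with $P\sum_{\alpha,\beta}
z_\alpha/z_\beta$ in place of our $(1-q_4)P\sum_{\alpha<\beta}z_\alpha/z_\beta$.
Apart from normalisation, passing between the two costs a sign for each omitted
factor that is inverted. For a box $s$, these factors correspond to the pairs
$(S,j)$ with $S\subseteq[3]$, $j\ge1$ and $s+e_S\ge j\one$. Their number is odd
exactly when $s_1=s_2=s_3<s_4$. This is the sign rule of \cite{NP}.

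\subsection{Other dimensions}

Finally we show that the three kernels $\omega_d$ are the only ones. Write $E$
additively again, with $p\ne0$. Let $d\ge1$ be arbitrary, and let
$e_1,\dots,e_d\in E$ satisfy no integer relation $\sum v_le_l=0$ with
$0<\sum\abs{v_l}\le3$. We use the same letter for $v\in\Z^d$ and for
$\sum v_le_l\in E$.

Let $\omega$ be any nonzero even elliptic function, with order $o(v)$ at $v$.
For the weights \eqref{W} to be iterated residues, each box must be added at a
simple pole, as in Lemma~\ref{simple}. That is, whenever $s$ can be added to
$\pi\in\Par_d$,
\begin{equation}\label{hyp}
\sum_{s'\in\pi}o(s-s')=
\begin{cases}0&\text{if $s=0$ in $E$},\\-1&\text{otherwise}.\end{cases}
\end{equation}

\begin{prop}\label{sharp}
Suppose that \eqref{hyp} holds, and that \eqref{goal} holds for $k=n=2$ and
$m=0$. Then $d\in\{1,2,4\}$, with $e_1+\dots+e_4=0$ if $d=4$, and $\omega$ is a
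constant multiple of $\omega_d$.
\end{prop}

\begin{proof}
Take $\pi=\{s':s'<s\}$ in \eqref{hyp}. For distinct $i,j,l$ this gives
\[
o(e_i)=-1,\qquad o(2e_i)=0,\qquad o(e_i+e_j)=1,\qquad o(e_i+e_j+e_l)=-1.
\]
If $s$ and $s'$ are incomparable, compare the addition of $s$ before and after
that of $s'$. This shows that $o(v)=0$ whenever $v\in\Z^d$ has coordinates of
both signs.

Apply \eqref{goal} to $f(z)=\zeta(z)-\zeta(z-x)$, where $\zeta$ is the
Weierstrass function. The result is
\[
\omega(x)=\sum_{l=1}^d\omega^*(e_l)
\bigl(2\zeta(e_l)-\zeta(e_l-x)-\zeta(e_l+x)\bigr).
\]
So $\omega(0)=0$, and the only poles of $\omega$ are the $2d$ simple poles
$\pm e_l$.

If $d\ge3$, it follows that $e_1+e_2+e_3=\pm e_l$ for some $l$. The plus sign
would force $l>3$ and $1=o(e_1+e_2)=o(e_l-e_3)=0$. The minus sign with $l\le3$,
say $l=1$, would give $1=o(e_2+e_3)=o(-2e_1)=0$. So $d\ge4$, and we may assume
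that $e_1+\dots+e_4=0$. If $d\ge5$, then
$-1=o(e_5)=o(e_5-e_1-\dots-e_4)=0$. Hence $d\in\{1,2,4\}$.

An even function has even order at every $2$-torsion point, so the simple zeros
$e_i+e_j$ are not $2$-torsion. The points $\pm(e_i+e_j)$ and the double zero at
the origin therefore account for all $2d$ zeros. Thus $\omega$ has the same
divisor as $\omega_d$.
\end{proof}

\end{document}
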